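\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{\textbf{Remarks}}

\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Maximum modulus of stationary Navier--Stokes flows]{Failure of a uniform maximum modulus estimate for the stationary Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 76D05, 76D10, 35B50}
\keywords{Stationary Navier--Stokes equations, maximum modulus estimate, Reynolds number, suction layer, swirl}

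\begin{abstract}
We show that the maximum modulus estimate for the stationary Navier--Stokes equations does not hold uniformly in the Reynolds number $R$. We construct unforced solutions whose speed exceeds the largest boundary speed by a factor $R^{\theta}$, for any $\theta<1/5$ in the three-dimensional ball and any $\theta<1/3$ in the square. We also exhibit one smooth boundary datum on the sphere for which all axisymmetric solutions become unbounded as the viscosity tends to zero.
\end{abstract}

\maketitle

\section{Introduction and main results}

We consider the stationary Navier--Stokes equations in a bounded domain $\Omega\subset\mathbb{R}^n$, $n=2,3$:
\begin{align*}
-\nu\Delta u+u\cdot\nabla u+\nabla p&=0\quad\text{in }\Omega, \tag{1.1}\\
\Div u&=0\quad\text{in }\Omega, \tag{1.2}\\
u&=a\quad\text{on }\partial\Omega. \tag{1.3}
\end{align*}
By a solution we mean a field $u\in C^\infty(\Omega)\cap C(\overline\Omega)\cap H^1(\Omega)$ satisfying (1.1)--(1.3) with some pressure $p$. Solutions of the linear Stokes system obey the maximum modulus estimate
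\begin{equation*}
\|u\|_{L^\infty(\Omega)}\le C_\Omega\|a\|_{L^\infty(\partial\Omega)} \tag{1.4}
\end{equation*}
in smooth domains, and even in three-dimensional Lipschitz domains \cite{Sh}. Our purpose is to decide whether (1.4) remains true for (1.1)--(1.3) with a constant independent of $\nu$ and $a$. We measure the best constant up to the Reynolds number $R$ by
\[
K_\Omega(R)=\sup\left\{\frac{\|u\|_{L^\infty(\Omega)}}{\|a\|_{L^\infty(\partial\Omega)}}\ \middle|\ u\text{ solves (1.1)--(1.3)},\ 0<\frac{\|a\|_{L^\infty(\partial\Omega)}}{\nu}\le R\right\}.
\]
The question is whether $K_\Omega$ is bounded. We prove that it can grow like a power of $R$.

\begin{thm}
Let $\Omega$ be the unit ball in $\mathbb{R}^3$ or the square $(0,1)^2$ in $\mathbb{R}^2$. For every $\theta<1/(2n-1)$ there exists $R_0$ such that
\begin{equation*}
K_\Omega(R)\ge R^{\theta}\quad\text{for all }R\ge R_0. \tag{1.5}
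\end{equation*}
In the ball, the solutions giving (1.5) are smooth up to the boundary.
\end{thm}

Earlier work on the nonlinear problem gives upper bounds. Solonnikov \cite{So} proved that $\|u\|_\infty\le c(\|a\|_\infty)$ for arbitrary Reynolds numbers in smooth three-dimensional domains, with some function $c$. For domains of polyhedral type, Maz'ya and Rossmann \cite{MR} obtained the explicit function $c(t)=c_0te^{c_1t/\nu}$. The true growth of $c$ is raised as a problem in \cite{M}. Finn, Ouazzi and Turek \cite{FOT} examined numerically, in the square, how far the classical bounds for harmonic functions persist at large Reynolds numbers. To our knowledge, the linear growth $c(t)=Ct$ had not been excluded. Theorem 1.1 shows that, at fixed viscosity, $c(t)$ must grow at least like $t^{6/5-o(1)}$ in the ball and like $t^{4/3-o(1)}$ in the square.

The solutions in Theorem 1.1 are close to a fixed vortex $u_0$ tangent to $\partial\Omega$. In the ball, $u_0$ is Hill's vortex \cite{H}, whose Stokes stream function is $\psi_0=(x_1^2+x_2^2)(1-|x|^2)$. In the square, $u_0=(\partial_2\psi_0,-\partial_1\psi_0)$, where $-\Delta\psi_0=1$ in $\Omega$ and $\psi_0=0$ on $\partial\Omega$. We deduce Theorem 1.1 from the fact that arbitrarily small boundary velocities can sustain this vortex.

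\begin{thm}
Let $\Omega$ be as in Theorem 1.1 and let $\alpha\in(0,1)$. There exist $c,C>0$ with the following property. For all sufficiently small $\e>0$, the equations (1.1)--(1.2) with $\nu=c\e^{2n+\alpha}$ have a solution $u$ such that
\begin{equation*}
\|u\|_{L^\infty(\partial\Omega)}\le C\e|\log\e|,\qquad |u(x)-u_0(x)|\le C\e\quad\text{if }\operatorname{dist}(x,\partial\Omega)\ge\e. \tag{1.6}
\end{equation*}
In the ball, $u\in C^\infty(\overline\Omega)$ is axisymmetric without swirl.
\end{thm}

In Theorem 1.2 the boundary datum depends on $\nu$, and one particular solution is selected. Neither feature is needed for the failure of (1.4). Let $r=(x_1^2+x_2^2)^{1/2}$. Fix a smooth function $\gamma$ with $0\le\gamma\le1$, $\gamma=0$ near $0$ and $\gamma=1$ on $[1/2,1]$, and set
\begin{equation*}
a(x)=(-x_1,-x_2,2x_3)+\frac{\gamma(r)}{r^2}(-x_2,x_1,0),\qquad |x|=1. \tag{1.7}
\end{equation*}
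For each $\nu>0$, Leray's method yields an axisymmetric solution in the ball with this datum, and every solution is smooth up to the boundary (see \cite{G}, \cite{KPR}).

\begin{thm}
Let $\Omega$ be the unit ball in $\mathbb{R}^3$ and let $a$ be given by (1.7). There exist $c,\nu_0>0$ such that every axisymmetric solution of (1.1)--(1.3) with $\nu\le\nu_0$ satisfies
\begin{equation*}
\|u\|_{L^\infty(\Omega)}\ge c\Big(\log\frac1\nu\Big)^{1/10}. \tag{1.8}
\end{equation*}
\end{thm}

\begin{rems}
(i) We do not claim that the exponents in (1.5) and (1.8) are optimal. In particular, we do not improve the exponential upper bound of \cite{MR}.

(ii) The planar construction uses a stagnation point of $u_0$ at a corner of the square. It does not cover smooth planar domains.
\end{rems}

We outline the proof of Theorem 1.2. The field $u_0$ solves (1.1)--(1.2) for every $\nu$, and it still does so after we add a potential flow with the same symmetry. We choose a potential flow which enters $\Omega$ with speed $O(\e)$ within distance $\e$ of a boundary stagnation point of $u_0$. It leaves through the rest of the boundary with normal speed $s\sim\e^n$. This weak suction supports a boundary layer of thickness $\delta=\nu/s$ and profile $1-e^{-d/\delta}$, where $d$ is the distance to the wall. The layer removes the tangential velocity of $u_0$. The energy that it dissipates is supplied by the pressure difference between the stagnation point and the rest of the wall.

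Suction layers were justified for the nonstationary equations in \cite{Al}, \cite{TW}. The usual energy method controls such a layer when the slip is small compared with the suction. Here their ratio is of order $\e^{-n}$, and at such ratios the profile is unstable under Dirichlet conditions for the velocity \cite{DR}. However, we need only bound the boundary velocity and do not have to prescribe it. We therefore impose Dirichlet conditions on the vorticity and on the stream function of the remainder, and estimate its vorticity with the reciprocal of the vorticity gradient of the layer as a weight. With this weight the largest term of the linearized equation becomes a divergence, and suction and viscosity together are coercive. Weights of this type go back to Taylor \cite{T} and Arnold \cite{Ar}. Gallay and Wayne \cite{GW} used the analogous cancellation for the Oseen vortex.

Theorem 1.3 rests on the mechanism of Burgers' vortex \cite{B}. All fluid enters with unit angular momentum, and some of it must leave near the axis. A bounded solution would thus have to lose this angular momentum to the outflow boundary before reaching it. Fine counterflows may indeed carry a scalar far from a wall, as the branching flows of \cite{DT} show. We limit this effect by a cut-off function which is constant along streamlines, placed at a distance from the wall where the dissipation is small.

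Section 2 sets up the vorticity equation and the outer flow. The boundary layer is constructed in Section 3, and the weighted estimate is proved in Section 4. Theorems 1.2 and 1.1 are proved in Section 5, and Theorem 1.3 in Section 6. Appendix A contains an elementary lemma on Lipschitz functions which is needed in Section 6.

\section{The outer flow}

This section fixes the notation of Sections 2--5 and provides an exact solution with weak suction (Lemma 2.2). The ball and the square are treated together. In the ball, all functions in these sections are axisymmetric and all velocity fields have no swirl.

\subsection{\rm The vorticity equation}\mbox{}\\

In the square we put $w=1$, $u=(\partial_2\psi,-\partial_1\psi)$ and $q=\curl u$. In the ball we use cylindrical coordinates $(r,\phi,z)$ and put $w=r$, $(u_r,u_z)=r^{-1}(-\partial_z\psi,\partial_r\psi)$ and $\curl u=rq\,e_\phi$. In both cases $wq$ is the scalar vorticity. Since $\Omega$ is simply connected, (1.1) holds for some $p$ if and only if
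\begin{equation*}
u\cdot\nabla q-\nu Lq=0, \tag{2.1}
\end{equation*}
where $L=\Delta$ for $n=2$ and $L=\Delta+(2/r)\partial_r$ for $n=3$. For $n=3$, $L$ is the Laplacian on $O(4)$-invariant functions in $\mathbb{R}^4\times\mathbb{R}$, and $q=-L(\psi/r^2)$.

We write $Bq$ for the divergence-free field which is tangent to $\partial\Omega$ and has scalar vorticity $wq$. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Let $v\wedge X$ denote the determinant of two vectors in the plane, or in the meridian plane, for a fixed orientation.

\begin{prop}
Let $q\in H^1_0(\Omega)$ and $v=Bq$. Let $X\in C^1(\overline\Omega)$ be a field tangent to $\partial\Omega$. Then
\begin{align*}
\|v\|_\infty+\|v\|_{W^{1,4}}&\le C\|\nabla q\|_2, \tag{2.2}\\
\|v\|_2&\le C\|d\,wq\|_2, \tag{2.3}\\
\Big|\int_\Omega wq\,(v\wedge X)\dd x\Big|&\le C\|\nabla X\|_\infty\|v\|_2^2. \tag{2.4}
\end{align*}
\end{prop}

\begin{proof}
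We have $\|v\|_{W^{1,4}}\le C\|\curl v\|_4$. In the ball this is the standard div--curl estimate \cite{AS}, and in the square it follows by odd reflection of $\psi$. The Sobolev inequalities give (2.2).

Take the stream function $\psi$ of $v$ which vanishes on $\partial\Omega$. Put $A=\psi$ if $n=2$ and $A=(\psi/r)e_\phi$ if $n=3$. Then $A\in H^1_0$ and $\|\nabla A\|_2^2=\|v\|_2^2\le\int|A||wq|\dd x$. Hardy's inequality $\|A/d\|_2\le C\|\nabla A\|_2$ gives (2.3).

Up to sign, the integrand in (2.4) is $X\cdot(\Div(v\otimes v)-\nabla|v|^2/2)$. Integration by parts produces no boundary term because $v$ and $X$ are tangent to $\partial\Omega$.
\end{proof}

\subsection{\rm Boundary coordinates and suction}\mbox{}\\

In the ball, let $\sigma\in I=(0,\pi)$ be the polar angle and $h=1-d$. Near each side of the square, let $\sigma\in I=(0,1)$ be the counterclockwise coordinate along that side and $h=1$. Let $\rho(\sigma)=\operatorname{dist}(\sigma,\partial I)$ and $w_0=w|_{d=0}$. Thus $w_0=\sin\sigma$ or $w_0=1$. We use $(\sigma,d)$ as coordinates in
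\[
S=\{\rho>\e/2,\ 0\le d<\e/8\}.
\]
In the square, $S$ consists of four disjoint rectangles, and the constructions below are made in each of them. Let $e_\sigma,e_d$ be the unit coordinate vectors. We choose the orientation so that $v\wedge X=v_dX_\sigma-v_\sigma X_d$. A stream function $\psi$ generates the velocity $u[\psi]$ and the function $q=-\cA\psi$, where
\[
u[\psi]=\frac{\partial_d\psi}{w}e_\sigma-\frac{\partial_\sigma\psi}{wh}e_d,\qquad
\cA\psi=\frac1{wh}\Big[\partial_d\Big(\frac hw\partial_d\psi\Big)+\partial_\sigma\Big(\frac{\partial_\sigma\psi}{wh}\Big)\Big].
\]
In these coordinates $L=(w^3h)^{-1}[\partial_d(w^3h\,\partial_d)+\partial_\sigma(w^3h^{-1}\partial_\sigma)]$.

Fix $\alpha\in(0,1)$. With a small constant $c_0\in(0,1/2)$, chosen in Lemma 2.2, we set
\begin{equation*}
s=c_0\e^n,\qquad\kappa=\e^\alpha,\qquad\delta=\kappa s,\qquad\nu=s\delta,\qquad y=d/\delta. \tag{2.5}
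\end{equation*}
In Sections 2--5, $A\lesssim A'$ means $A\le C|\log\e|^CA'$ for small $\e$, with $C$ independent of $\e$. The symbol $o(1)$ denotes a quantity which tends to zero uniformly as $\e\to0$. In particular, $|A|\lesssim\kappa$ implies $A=o(1)$.

\begin{lem}
There is a divergence-free field $u^E$ with constant $q=q^E$ such that
\begin{equation*}
\|u^E-u_0\|_\infty\le C\e,\qquad |u^E|\le C\e|\log\e|\quad\text{on }\partial\Omega\cap\{\rho\le4\e\}. \tag{2.6}
\end{equation*}
In $S$ it satisfies, for all $j,l\ge0$,
\begin{equation*}
\begin{gathered}
|\partial_\sigma^j\partial_d^lu^E_\sigma|+|\partial_\sigma^j\partial_d^lu^E_d|\lesssim\rho^{1-j-l},\\
u^E_d(\sigma,0)=-s,\qquad U(\sigma):=u^E_\sigma(\sigma,0)\ge c\rho.
\end{gathered} \tag{2.7}
\end{equation*}
It belongs to $C^\infty(\overline\Omega)$ in the ball and to $C^\infty(\Omega)\cap W^{1,4}(\Omega)$ in the square.
\end{lem}

\begin{proof}
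We first examine $u_0$. Hill's vortex is polynomial, has $q=10$ and vanishes at the poles. On the sphere it equals $2\sin\sigma\,e_\sigma$.

In the square $q=1$. The odd periodic extension of $\psi_0$ has bounded Laplacian. Hence $u_0$ is log-Lipschitz, lies in $W^{1,4}$ and vanishes at the corners. Thus $|u_0|\lesssim\rho$ in $S$, and elliptic estimates at the scale $\rho$ give $|\nabla^ju_0|\lesssim\rho^{1-j}$ there. The maximum principle gives $\psi_0\ge(2\pi^2)^{-1}\sin\pi x_1\sin\pi x_2$. So $u_0\cdot e_\sigma\ge c\rho$ on $\partial\Omega$ in both cases.

Take a smooth function $b\ge0$ on $\partial\Omega$ with $\int b=|\partial\Omega|$ and $|\nabla^jb|\le C_j\e^{1-n-j}$. In the ball it is supported in $\{\sigma\le\e/4\}$. In the square it is supported in $\{\e/8\le\sigma\le\e/4\}$ on one side. Let $\Theta$ be a harmonic function with outward normal derivative $s(1-b)$.

Up to a constant, $\Theta$ is the integral of $-sb$ against the Neumann function. In the square one adds $s|x-x_*|^2$, where $x_*$ is the center. The derivatives of order $j\ge1$ of the Neumann function are bounded by $C_j|x-x'|^{2-n-j}$. This follows from its explicit formula in the ball and by even reflection in the square. Since $\operatorname{dist}(x,\operatorname{spt}b)\ge c\rho$ in $S$, we obtain
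\[
|\nabla^{1+j}\Theta|\le C_js\rho^{1-n-j}\le C_j'c_0\e\rho^{-j}\quad\text{in }S.
\]
The same kernel bound, together with Schauder estimates at the scale $\e$ near $\operatorname{spt}b$, gives $|\nabla\Theta|\le Cc_0\e$ in $\Omega$. For small $c_0$, the field $u^E=u_0+\nabla\Theta$ has all the stated properties.
\end{proof}

\section{Approximate solutions with a suction layer}

We now remove the slip $U$ outside $\{\rho\le4\e\}$, with an error in (2.1) of arbitrarily high order (Lemma 3.4). The layer changes the normal boundary velocity slightly. This is allowed, so no correction of the outer flow is needed.

Fix a smooth function $\vartheta$ with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\[
\chi_0(\sigma)=\vartheta(\rho/\e),\qquad\chi(\sigma)=\e^{19(1-\vartheta(\rho/(2\e)))},\qquad\zeta(d)=1-\vartheta(20d/\e).
\]
Then $\chi=1$ for $\rho\ge4\e$, $\chi=\e^{19}$ for $\rho\le2\e$, and $|\partial_\sigma^j\chi|\lesssim\chi\rho^{-j}$. The factor $\chi$ makes the layer negligible before $\chi_0$ cuts it off.

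\begin{defn}
Let $M$ be a product of powers of $\e$, $\rho$ and $w_0$, up to a constant factor. We write $f\in\cB(M)$ if $f=f_\e(\sigma,d)$ is smooth in $I\times[0,\infty)$, vanishes for $\rho\le\e$, and satisfies
\[
|\partial_\sigma^j\partial_d^lf|\lesssim M\chi\,\rho^{-j}\delta^{-l}(1+y)^Ce^{-y}\quad\text{for all }j,l\ge0.
\]
The constants may depend on $j$ and $l$. We write $f\in\cB_0(M)$ if, in addition, $f=0$ for $d\ge\e/10$.
\end{defn}

Elements of $\cB_0(M)$ are extended by zero to smooth functions on $\overline\Omega$. Multiplication by $\zeta$ maps $\cB(M)$ to $\cB_0(M)$. Since $\kappa y\ge1/20$ for $d\ge\e/20$, we also have
\begin{equation*}
f\in\cB(M)\quad\Longrightarrow\quad(1-\zeta)f\in\cB(\kappa M). \tag{3.1}
\end{equation*}
The leading operator in the layer is
\[
\mathcal{T}=s\partial_d^3+\nu\partial_d^4=s\delta^{-3}(\partial_y^3+\partial_y^4).
\]
It annihilates $e^{-y}$.

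\begin{prop}
For $f\in\cB(M)$ there exists $\varphi\in\cB(M\delta^3/s)$ such that $\mathcal{T}\varphi=f$ and $\partial_d\varphi(\sigma,0)=0$.
\end{prop}

\begin{proof}
Set $\partial_y^3\varphi=s^{-1}\delta^3\int_0^ye^{-(y-y')}f\dd y'$ and integrate three times from $y=\infty$. Then add the multiple of $e^{-y}$, with coefficient depending on $\sigma$, which makes $\partial_y\varphi$ vanish at $y=0$. These operations commute with $\partial_\sigma$ and preserve bounds of the form $(1+y)^Ce^{-y}$.
\end{proof}

For a stream function $\beta$ in one of the classes $\cB_0$, define
\[
u^\beta=u^E+u[\beta],\qquad q^\beta=q^E-\cA\beta,\qquad\cR(\beta)=u^\beta\cdot\nabla q^\beta-\nu Lq^\beta.
\]
Since $q^E$ is constant, $\cR(0)=0$. We abbreviate $M_0=\delta\rho w_0$ and $M_1=\rho/(\delta w_0)$.

\begin{prop}
Let $\beta\in\cB_0(M_0)$ and $\varphi\in\cB_0(\kappa^jM_0)$ with $j\ge0$. Then
\begin{gather*}
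\cA\varphi\in\cB_0(\kappa^jM_1),\qquad\cA\varphi-w_0^{-2}\partial_d^2\varphi\in\cB_0(\kappa^jM_1\delta/\rho), \tag{3.2}\\
\cR(\beta+\varphi)-\cR(\beta)-w_0^{-2}\mathcal{T}\varphi\in\cB_0(\kappa^jM_1). \tag{3.3}
\end{gather*}
\end{prop}

\begin{proof}
The formula for $\cA$ and the relation $w=hw_0$ give (3.2). Write $u'=u^{\beta+\varphi}$. Then
\begin{align*}
\cR(\beta+\varphi)-\cR(\beta)&=(s\partial_d+\nu\partial_d^2)\cA\varphi+\nu(L-\partial_d^2)\cA\varphi\\
&\quad-\big(h^{-1}u'_\sigma\partial_\sigma+(u'_d+s)\partial_d\big)\cA\varphi-u[\varphi]\cdot\nabla\cA\beta.
\end{align*}
By (3.2), the first term differs from $w_0^{-2}\mathcal{T}\varphi$ by an element of $\cB_0(\kappa^jM_1s/\rho)$. The second term lies in the same class, because $L-\partial_d^2$ maps $\cB_0(M)$ to $\cB_0(M/(\delta\rho))$. Both are acceptable since $s\le\rho$.

We have $u[\varphi]_\sigma\in\cB_0(\kappa^j\rho)$ and $u[\varphi]_d\in\cB_0(\kappa^j\delta)$. The same holds for $\beta$ with $j=0$. Together with (2.7), this gives
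\begin{equation*}
|\partial_\sigma^k\partial_d^lu'_\sigma|\lesssim\rho\cdot\rho^{-k}\delta^{-l},\qquad|\partial_\sigma^k\partial_d^l(u'_d+s)|\lesssim\delta(1+y)\rho^{-k}\delta^{-l}\quad\text{in }S. \tag{3.4}
\end{equation*}
So the operator in the third term preserves $\cB_0(\kappa^jM_1)$. The last term belongs to this class because $\cA\beta\in\cB_0(M_1)$ and $\chi\le1$.
\end{proof}

\begin{lem}
For each integer $J\ge1$ there exists $\beta\in\cB_0(M_0)$ such that $\bar u=u^\beta$ and $\bar q=q^\beta$ satisfy
\begin{gather*}
\|\cR(\beta)\|_\infty\lesssim\kappa^J/\delta,\qquad\|\bar u\|_{L^\infty(\partial\Omega)}\le C\e|\log\e|, \tag{3.5}\\
\bar q-q^E\in\cB_0(M_1),\qquad\partial_d\bar q-\frac{\chi_0\chi U}{\delta^2w_0}e^{-y}\in\cB(\kappa M_1/\delta). \tag{3.6}
\end{gather*}
\end{lem}

\begin{proof}
Start from $\beta_0=\delta w_0\chi_0\chi Ue^{-y}\zeta\in\cB_0(M_0)$. The operator $w_0^{-2}\mathcal{T}$ maps $\cB(\kappa^{j+1}M_0)$ to $\cB(\kappa^jM_1)$. Since $\mathcal{T}e^{-y}=0$, (3.1) gives $w_0^{-2}\mathcal{T}\beta_0\in\cB_0(M_1)$. Hence $\cR(\beta_0)\in\cB_0(M_1)$ by (3.3).

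Suppose that $\beta_j\in\cB_0(M_0)$ and $\cR(\beta_j)\in\cB_0(\kappa^jM_1)$. Proposition 3.2 gives $\varphi\in\cB(\kappa^{j+1}M_0)$ with $w_0^{-2}\mathcal{T}\varphi=-\cR(\beta_j)$ and $\partial_d\varphi(\sigma,0)=0$. Put $\beta_{j+1}=\beta_j+\zeta\varphi$. By (3.1) and (3.3), $\cR(\beta_{j+1})\in\cB_0(\kappa^{j+1}M_1)$.

Take $\beta=\beta_J$. The first bound in (3.5) follows from $M_1\le C/\delta$. On $S\cap\partial\Omega$ we have $\bar u_\sigma=(1-\chi_0\chi)U$, which vanishes for $\rho\ge4\e$, and $|\bar u_d+s|\lesssim\delta$. On the rest of the boundary $\bar u=u^E$. Thus (2.6) gives the second bound. Finally, (3.6) follows from $\beta-\beta_0\in\cB_0(\kappa M_0)$, (3.1), (3.2) and $\delta/\rho\le\kappa$.
\end{proof}

\section{A weighted estimate for the linearized vorticity equation}

The aim here is an a priori estimate for the linearization of (2.1) at $\bar u$, with a constant that is polynomial in $1/\e$ (Lemma 4.2). We first build the weight from $\partial_d\bar q$.

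In the ball, let $X=u_0$. In the square, let $X$ be the field with stream function $\sin\pi x_1\sin\pi x_2$. In both cases $X$ is smooth, independent of $\e$ and tangent to $\partial\Omega$. In $S$ it satisfies $c\rho\le X_\sigma\le C\rho$ and $|X_d|\le Cd$. Define
\[
G=\frac{\delta^2\partial_d\bar q}{wX_\sigma}\quad\text{in }S,\qquad G=0\quad\text{in }\overline\Omega\setminus S,
\]
and
\begin{equation*}
W=\frac1{\max\{G,\e^{16}\}},\qquad\Lambda=\{x\in\Omega\mid G(x)>\e^{16}\}. \tag{4.1}
\end{equation*}
The function $W$ is Lipschitz continuous and equals $\e^{-16}$ outside $\Lambda$.

\begin{prop}
In $\Omega$ we have
\begin{equation*}
\e^2\lesssim W\le\e^{-16},\qquad W|\nabla\bar q|\lesssim\delta^{-2}. \tag{4.2}
\end{equation*}
In $\Lambda$ we have $\rho\ge2\e$, $d\lesssim\delta$, $w^2\lesssim W$, and
\begin{gather*}
W\partial_d\bar q=\delta^{-2}wX_\sigma,\qquad W|\partial_\sigma\bar q|\lesssim w/\delta, \tag{4.3}\\
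\delta\nabla\log W=e_d+o(1),\qquad-\bar u\cdot\nabla\log W=\nu\delta^{-2}(1+o(1)). \tag{4.4}
\end{gather*}
\end{prop}

\begin{proof}
Put $G_0=\chi e^{-y}U/(w_0wX_\sigma)$ in $S$. By (2.7), $G_0\lesssim\chi e^{-y}w_0^{-2}\lesssim G_0$. It follows from (3.6) and $U\ge c\rho$ that
\begin{equation*}
G=G_0(\chi_0+E),\qquad|E|+\delta|\partial_dE|+\rho|\partial_\sigma E|\lesssim\kappa(1+y)^C, \tag{4.5}
\end{equation*}
and that
\begin{equation*}
|\nabla\bar q|\lesssim\delta^{-2}G_0(1+y)^C,\qquad|\partial_\sigma\bar q|\lesssim\delta^{-1}wG_0(1+y)^C. \tag{4.6}
\end{equation*}

Let $S'=\{\rho\ge2\e,\ y\le19|\log\e|\}$. In $S\setminus S'$ we have $\chi=\e^{19}$ or $e^{-y}<\e^{19}$. Since $w_0\ge c\e$, this gives $G_0(1+y)^C\lesssim\e^{17}$ there. Hence $\Lambda\subset S'$ for small $\e$. In $S'$ we have $\chi_0=1$ and $y\lesssim1$, so $G=G_0(1+o(1))$.

These two facts show that $WG_0(1+y)^C\lesssim1$ in $S$ and $w^2\lesssim W$ in $\Lambda$. With (4.6) and the definition of $G$, we obtain (4.2) and (4.3).

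Differentiating (4.5) gives $\delta\partial_d\log W=1+o(1)$ and $\rho|\partial_\sigma\log W|\lesssim1$ in $\Lambda$. By (3.4), $\bar u_d=-s(1+o(1))$ and $|\bar u_\sigma|\lesssim\rho$ in $\Lambda$. Since $s/\delta=\nu\delta^{-2}=1/\kappa$, (4.4) follows.
\end{proof}

Let $Y$ be the space $W^{2,6}\cap W^{1,6}_0$ on the square if $n=2$. If $n=3$, let $Y$ be the subspace of $O(4)$-invariant functions in $W^{2,6}\cap W^{1,6}_0$ on the unit ball of $\mathbb{R}^5$. In both cases the elements of $Y$ define functions in $C^1(\overline\Omega)$. Let $\mathcal{V}$ be the set of continuous, weakly divergence-free fields $b$ on $\overline\Omega$ with $\|b\|_\infty\le\delta$, axisymmetric without swirl if $n=3$.

\begin{lem}
Let $\e$ be sufficiently small. Suppose that $b\in\mathcal{V}$, $f\in L^\infty(\Omega)$ and $q\in Y$ satisfy
\begin{equation*}
(\bar u+b)\cdot\nabla q-\nu Lq+Bq\cdot\nabla\bar q=f\quad\text{in }\Omega. \tag{4.7}
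\end{equation*}
Then
\begin{equation*}
\|\nabla q\|_2\lesssim\e^{-9}\nu^{-1}\|f\|_2. \tag{4.8}
\end{equation*}
\end{lem}

\begin{proof}
Put $v=Bq$ and
\[
\cN^2=\int_\Omega W|\nabla q|^2\dd x+\delta^{-2}\int_\Lambda Wq^2\dd x.
\]
The Poincar\'e inequality for $W^{1/2}q$ and (4.4) give $\|W^{1/2}q\|_2\le C\cN$. Note that $\e^8\le\delta^2$ for small $\e$. Using Proposition 4.1 and then (2.3), we obtain
\begin{equation*}
\|q\|_{L^2(\Omega\setminus\Lambda)}\le C\delta^2\cN,\qquad\|wq\|_{L^2(\Lambda)}\lesssim\delta\cN,\qquad\|v\|_2\lesssim\delta^2\cN. \tag{4.9}
\end{equation*}
We multiply (4.7) by $Wq$ and integrate over $\Omega$.

\smallskip
\noindent\textit{Step 1. The local terms.} For $n=3$, the integrations by parts are performed on $\{r>r_0\}$ and then $r_0\to0$. This is legitimate since $q\in C^1(\overline\Omega)$. The singular part of $L$ contributes
\[
-2\nu\int_\Omega Wq\frac{\partial_rq}{r}\dd x=-2\pi\nu\iint W\partial_r(q^2)\dd r\dd z\ge\nu\int_\Lambda q^2\frac{\partial_rW}{r}\dd x,
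\]
because the boundary term on the axis is nonnegative. In $\Lambda$ we have $|\partial_rW|/r\le CW/(\delta\e)=o(1)\delta^{-2}W$.

In either dimension, the other local terms give
\[
\int_\Omega\Big(\nu W|\nabla q|^2+\nu q\nabla W\cdot\nabla q-\frac12q^2(\bar u+b)\cdot\nabla W\Big)\dd x.
\]
Outside $\Lambda$, $\nabla W=0$ almost everywhere. In $\Lambda$, $|b\cdot\nabla\log W|\le C=o(1)\nu\delta^{-2}$. By (4.4), the integrand in $\Lambda$ is therefore
\[
\nu W\Big(|\nabla q|^2+\frac q\delta\,(e_d+o(1))\cdot\nabla q+\Big(\frac12+o(1)\Big)\frac{q^2}{\delta^2}\Big).
\]
Since $\xi_1^2-\xi_1\xi_2+\xi_2^2/2\ge(\xi_1^2+\xi_2^2)/6$, we conclude that
\begin{equation*}
\int_\Omega Wq\big((\bar u+b)\cdot\nabla q-\nu Lq\big)\dd x\ge\frac\nu8\cN^2. \tag{4.10}
\end{equation*}

\smallskip
\noindent\textit{Step 2. The nonlocal term.} Write
\[
Wq\,v\cdot\nabla\bar q=\delta^{-2}wq\,(v\wedge X)+E'.
\]
In $\Lambda$, (4.3) and $|X_d|\lesssim\delta$ give $|E'|\lesssim\delta^{-1}|wq||v|$. Outside $\Lambda$, (4.2) gives $|E'|\lesssim\delta^{-2}|q||v|$. By (2.4) and (4.9),
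\begin{align*}
\Big|\int_\Omega Wq\,v\cdot\nabla\bar q\dd x\Big|&\lesssim\|v\|_2\Big(\delta^{-2}\|v\|_2+\delta^{-1}\|wq\|_{L^2(\Lambda)}+\delta^{-2}\|q\|_{L^2(\Omega\setminus\Lambda)}\Big)\\
&\lesssim\delta^2\cN^2=\kappa\nu\cN^2.
\end{align*}
For small $\e$ this is absorbed by (4.10). Hence
\[
\nu\cN^2\le C\int_\Omega W|f||q|\dd x\le C\e^{-8}\|f\|_2\,\cN.
\]
Since $\|\nabla q\|_2\lesssim\e^{-1}\cN$ by (4.2), we obtain (4.8).
\end{proof}

\section{Large solutions with small boundary values}

We correct $\bar u$ to an exact solution by Schauder's fixed point theorem. Theorem 1.1 then follows by choosing $\e$ in terms of $R$.

\begin{proof}[Proof of Theorem 1.2]
Choose $J$ so large that $\e^{-9}\nu^{-1}\kappa^J\delta^{-1}\le\e\delta$ for small $\e$. Take $\beta$, $\bar u$ and $\bar q$ from Lemma 3.4, and fix a small $\e$.

Let $b\in\mathcal{V}$. The operator $-\nu L$ is an isomorphism from $Y$ onto the corresponding $L^6$ space (see \cite[Theorem 9.15]{GT}; in the square use odd reflection). The other terms on the left of (4.7) define a compact operator between these spaces. The sum is injective by Lemma 4.2, so it is bijective by the Fredholm alternative. Let $q_b\in Y$ solve (4.7) with $f=-\cR(\beta)$. By (2.2), (3.5) and (4.8),
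\[
\|Bq_b\|_\infty+\|Bq_b\|_{W^{1,4}}\lesssim\e\delta.
\]
Thus $b\mapsto Bq_b$ maps the closed convex set $\mathcal{V}\subset C(\overline\Omega)$ into a compact subset of $\mathcal{V}$.

The elliptic estimate, interpolation and (4.8) bound $q_b$ in $Y$ uniformly in $b\in\mathcal{V}$. If $b_k\to b$ uniformly, every weak limit of $q_{b_k}$ in $Y$ solves (4.7) for $b$, and so equals $q_b$. Hence the map is continuous, and it has a fixed point $b=Bq_b$.

The field $u=\bar u+b$ has scalar vorticity $w(\bar q+q_b)$, and (4.7) says that it satisfies (2.1). It is smooth in $\Omega$ by elliptic regularity. In the ball, write $\psi=r^2\Psi$ for its stream function. On $\mathbb{R}^4\times\mathbb{R}\ni(x',z)$ we have
\[
u\cdot\nabla=-\partial_z\Psi\,x'\cdot\nabla'+(2\Psi+x'\cdot\nabla'\Psi)\partial_z.
\]
The function $q_b$ and the part of $\Psi$ generated by $q_b$ solve Poisson equations in the five-dimensional ball with zero boundary values. A bootstrap therefore gives $u\in C^\infty(\overline\Omega)$.

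Finally, $\nu=c_0^2\e^{2n+\alpha}$, $\|b\|_\infty\le\delta$, and $\bar u=u^E$ for $d\ge\e/10$. So (1.6) follows from (2.6) and (3.5).
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Choose $\alpha\in(0,1)$ with $\theta<1/(2n-1+2\alpha)$. For large $R$, put $\e=R^{-1/(2n-1+2\alpha)}$. Take $u$ from Theorem 1.2 and let $a=u|_{\partial\Omega}$. By (1.6), $\|u\|_\infty\ge c>0$. In particular $a\ne0$, since otherwise the energy identity would give $u=0$. Moreover,
\[
\frac{\|a\|_\infty}{\nu}\le C\e^{-(2n-1+\alpha)}|\log\e|\le R,\qquad\frac{\|u\|_\infty}{\|a\|_\infty}\ge\frac{c}{\e|\log\e|}\ge R^\theta
\]
for large $R$.
\end{proof}

\section{A fixed boundary datum with swirl}

We turn to Theorem 1.3. Its proof is independent of Sections 3--5 and uses only the equation for the angular momentum. Let $u$ be an axisymmetric solution with datum (1.7). Put $M=\|u\|_\infty\ge2$ and $\ell=\log(1/\nu)$.

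We work in the half disk $D=\{(r,z)\mid r>0,\ r^2+z^2<1\}$, with the measure $\dd r\dd z$ and the planar divergence. The coordinates $(\sigma,d)$ are those of Section 2. Write $V=(ru_r,ru_z)=(-\partial_z\psi,\partial_r\psi)$, with $\psi=0$ on the axis. Then
\[
|\nabla\psi|\le Mr,\qquad\psi(\sigma,0)=g(\sigma):=\sin^2\sigma\cos\sigma,
\]
and $g$ is increasing on $[0,\pi/4]$.

The function $T=1-ru_\phi$ satisfies $V\cdot\nabla T=\nu(\Div(r\nabla T)-2\partial_rT)$. It equals $1$ on the axis and $1-\gamma(r)$ on the arc $\{d=0\}$. By the maximum principle and the definition of $M$,
\begin{equation*}
0\le T\le1,\qquad T\ge1-Mr. \tag{6.1}
\end{equation*}
Put $P=T^2/2$ and
\[
F_1=TV-\nu r\nabla T+2\nu Te_r,\qquad F=PV-\nu r\nabla P+2\nu Pe_r.
\]
Then
\begin{equation*}
\Div F_1=0,\qquad\Div F=-\nu r|\nabla T|^2. \tag{6.2}
\end{equation*}
Both fields are $O(\nu)$ on the axis. The field $F$ vanishes on the part of the arc where $r\ge1/2$.

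\begin{prop}
For $\nu\le1/2$ we have $\nu\int_Dr|\nabla T|^2\le CM$.
\end{prop}

\begin{proof}
Denote the left-hand side by $\mathcal{E}$. Let $T_0=T(\sigma,0)(1-d/\nu)_+$, so that
\[
\int_D\big(|\nabla T_0|+\nu|\nabla T_0|^2\big)\le C.
\]
By (6.2), $\Div(F-T_0F_1)=-\nu r|\nabla T|^2-F_1\cdot\nabla T_0$. On the arc, $F-T_0F_1=-PV-2\nu Pe_r$ is bounded independently of $\nu$, and on the axis it is $O(\nu)$. Hence
\[
\mathcal{E}\le C+\int_D|F_1||\nabla T_0|\le CM+C\mathcal{E}^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
We remove two thin polar caps from $D$ and estimate the flux of $F$ into them from above and from below.

\smallskip
\noindent\textit{Step 1. Choice of the caps.} The integral of $1/t$ over $(\nu^{1/2},\nu^{1/4})$ is $\ell/4$. By Proposition 6.1, there are $t\in(\nu^{1/2},\nu^{1/4})$ and $\sigma_0\in(\pi/6,\pi/4)$ such that
\begin{equation*}
\nu t\int_0^\pi r|\nabla T|^2\Big|_{d=t}\dd\sigma\le\frac{CM}{\ell},\qquad
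\nu\int_{\{\sigma=\sigma',\ d<t\}}r|\nabla T|^2\le CM \tag{6.3}
\end{equation*}
for both $\sigma'=\sigma_0$ and $\sigma'=\pi-\sigma_0$. The second integral is taken with respect to arclength.

Let $Q_+=\{0<\sigma<\sigma_0,\ 0<d<t\}$ and let $Q_-$ be its mirror image under $z\mapsto-z$. Let $\Sigma_\pm=\partial Q_\pm\cap D$, with unit normal $N$ pointing into $Q_\pm$. Integrating (6.2) over $D\setminus(Q_+\cup Q_-)$ gives
\begin{equation*}
\int_{\Sigma_+}F\cdot N+\int_{\Sigma_-}F\cdot N\le C\nu. \tag{6.4}
\end{equation*}
We shall bound the first integral from below. The same bound holds for the second, because the reflected field is a solution with the same datum.

\smallskip
\noindent\textit{Step 2. A cut-off function along streamlines.} Apply Lemma A.1 to $\psi$ on $\overline{Q_+}$, in the coordinates $(\sigma,d)$. We obtain a Lipschitz function $m$ which equals $\psi$ on $\{d=0\}$, is locally constant on $\{m\ne\psi\}$, is nondecreasing along $\{d=t\}$, and satisfies $|m-g|\le Mt$.

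Let $A\ge4$ be a constant to be chosen. Below, only the constants denoted by $C_A$ depend on $A$. Put
\[
\lambda=AM^2(\nu t)^{1/2},\qquad\eta=\min\{1,(\psi-m)^2/\lambda^2\}.
\]
Then $\eta=0$ on $\{d=0\}$. Almost everywhere in $Q_+$,
\[
V\cdot\nabla\eta=0,\qquad|\nabla\eta|\le2\eta^{1/2}M/\lambda.
\]
Integrate $\Div(\eta F)$ over $Q_+$. By (6.2) and Young's inequality,
\begin{equation*}
\begin{aligned}
-\int_{\Sigma_+}\eta F\cdot N&\le C\nu+\nu\int_{Q_+}\big(r|\nabla T||\nabla\eta|+|\nabla\eta|-r\eta|\nabla T|^2\big)\\
&\le C\nu+C\nu t\Big(\frac{M^2}{\lambda^2}+\frac M\lambda\Big)\le\frac{C}{A^2M^2}+C\nu^{1/2}.
\end{aligned} \tag{6.5}
\end{equation*}

\smallskip
\noindent\textit{Step 3. The remaining flux.} The term $PV$ contributes at most $Mt$ on the side $\{\sigma=\sigma_0\}$. By (6.3) and the Cauchy--Schwarz inequality, the viscous terms of $F$ contribute at most $C(\nu M/t)^{1/2}$ on all of $\Sigma_+$. Therefore
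\begin{equation*}
\int_{\Sigma_+}(1-\eta)F\cdot N\ge\int_0^{\sigma_0}(1-\eta)P\,\partial_\sigma\psi\dd\sigma-CM\nu^{1/4}. \tag{6.6}
\end{equation*}
Here and in the rest of this step, all functions are evaluated at $d=t$.

Put $\sigma_1=1/(AM^2)$ and $\sigma_2=1/(2M)$, so that $4\sigma_1\le\sigma_2<\sigma_0$. Since $|\partial_\sigma\psi|\le M\sigma$, the integral over $(0,\sigma_1)$ is at least $-M\sigma_1^2\ge-A^{-2}M^{-2}$.

Let $H(\xi)=\int_0^\xi(1-\xi'^2/\lambda^2)_+\dd\xi'$, so that $|H|\le\lambda$. We have $\partial_\sigma m=0$ on $\{m\ne\psi\}$, and $\partial_\sigma m=\partial_\sigma\psi$ almost everywhere on $\{m=\psi\}$. Hence
\[
(1-\eta)\partial_\sigma\psi=\partial_\sigma m+\partial_\sigma\big(H(\psi-m)\big)\quad\text{for almost every }\sigma.
\]
By (6.1), $P\ge1/8$ for $\sigma\le\sigma_2$. Since $m$ is nondecreasing,
\[
\int_{\sigma_1}^{\sigma_0}P\,\partial_\sigma m\dd\sigma\ge\frac18\big(g(\sigma_2)-g(\sigma_1)-2Mt\big)\ge\frac{c_1}{M^2}-M\nu^{1/4}
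\]
with an absolute constant $c_1>0$.

For the other term we integrate by parts. We use (6.3) and $\int_{\sigma_1}^{\sigma_0}r^{-1}\dd\sigma\le C\log(AM^2)\le C_AM$ to get
\begin{align*}
\Big|\int_{\sigma_1}^{\sigma_0}P\,\partial_\sigma\big(H(\psi-m)\big)\dd\sigma\Big|&\le\lambda+\lambda\int_{\sigma_1}^{\sigma_0}|\partial_\sigma T|\dd\sigma\\
&\le\lambda+\frac{C_A\lambda M}{(\nu t\ell)^{1/2}}\le\frac{C_AM^3}{\ell^{1/2}}.
\end{align*}

\smallskip
\noindent\textit{Step 4. Conclusion.} We combine these bounds with (6.5) and (6.6). Since $\nu^{1/4}\le C\ell^{-1/2}$,
\[
\int_{\Sigma_\pm}F\cdot N\ge\frac{c_1-CA^{-2}}{M^2}-\frac{C_AM^3}{\ell^{1/2}}.
\]
Fix $A$ so that $CA^{-2}\le c_1/2$. Then (6.4) yields $M^{-2}\le CM^3\ell^{-1/2}$, which is (1.8).
\end{proof}

\appendix

\section{Straightening of a Lipschitz function}

We prove the lemma used in Section 6. It fills the valleys and then levels the hills of a function, in the manner of Lebesgue's straightening \cite{L}, but relative to a single side of a rectangle.

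\begin{lem}
Let $Q=[0,\sigma_0]\times[0,t]$. Let $\psi$ be Lipschitz continuous on $Q$, and suppose that $g=\psi(\cdot,0)$ is nondecreasing. There is a Lipschitz function $m$ on $Q$ such that:

\noindent(i) $m(\cdot,0)=g$ and $\sup_Q|m-g|\le\sup_Q|\psi-g|$;

\noindent(ii) $m$ is locally constant on $\{m\ne\psi\}$;

\noindent(iii) $m(\cdot,t)$ is nondecreasing.
\end{lem}

\begin{proof}
Let $\mathcal{P}(x)$ be the set of paths in $Q$ from $x$ to the bottom side $[0,\sigma_0]\times\{0\}$. Define
\[
\psi^+(x)=\inf_{\Gamma\in\mathcal{P}(x)}\max_\Gamma\psi,\qquad m(x)=\sup_{\Gamma\in\mathcal{P}(x)}\min_\Gamma\psi^+.
\]
Then $\psi\le\psi^+$ and $m\le\psi^+$, with equality on the bottom side. Vertical paths give the bound in (i), first for $\psi^+$ and then for $m$.

Attaching the segment $[x',x]$ to a path from $x$ shows that
\[
\psi^+(x')\le\max\Big\{\psi^+(x),\max_{[x',x]}\psi\Big\},\qquad m(x')\ge\min\Big\{m(x),\min_{[x',x]}\psi^+\Big\}.
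\]
Hence $\psi^+$ and $m$ are Lipschitz continuous. The same inequalities show that $\psi^+$ is locally constant on $\{\psi^+>\psi\}$. They also show that $m$ is locally constant on $\{m<\psi^+\}$, and wherever $\psi^+$ is locally constant. This gives (ii).

Suppose that (iii) fails. Then there are $x=(\sigma,t)$ and $x'=(\sigma',t)$ with $\sigma<\sigma'$, and numbers $k,k'$ with $m(x')<k'<k<m(x)$. Some path from $x$ to the bottom side has $\psi^+>k$. Since $g$ is nondecreasing, we can continue it along the bottom side to $(\sigma_0,0)$, keeping $\psi^+>k$. We have $m>k$ on the resulting path $\Gamma$.

We claim that $x'$ can be joined within $\{m<k\}$ to a point $x''$ with $\psi^+(x'')<k$. If $\psi^+(x')<k$, take $x''=x'$. Otherwise let $O$ be the component of the relatively open set $\{\psi^+>k'\}$ which contains $x'$. It does not meet the bottom side, because $m(x')<k'$. Every path from $O$ to the bottom side thus meets the relative boundary of $O$, where $\psi^+=k'$. So $m\le k'$ in $O$, and any $x''\in O$ close to that boundary will do.

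From $x''$ there is a path to the bottom side on which $\psi<k$. We continue it along the bottom side to $(0,0)$. On this path $m\le\psi^+<k$. We have thus joined $x'$ to $(0,0)$ within $\{m<k\}$. Since $\sigma<\sigma'$, this path must cross $\Gamma$, which is a contradiction.
\end{proof}

\end{document}
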